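\documentclass[12pt,a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathtt{I}}
\newcommand{\J}{\mathtt{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Weight modules via the harmonic oscillator]{Weight modules over infinite
dimensional Weyl algebras via the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Futorny, Grantcharov and
Mazorchuk, of simple weight modules over infinite dimensional Weyl algebras.
All of them appear as direct summands of one module, given by the harmonic
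oscillator formulae. Replacing $\sqrt{0}$ in these formulae by square-zero
operators, we obtain all weight modules and recover the description of blocks
by quivers and relations. \\

\noindent 2020 MSC: 17B10, 17B65, 16D60
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Weyl algebras of infinite rank describe systems of infinitely many oscillators,
and their modules are the starting point of free field constructions for affine
Lie algebras. A module on which all number operators $x_i\partial_i$ are
simultaneously diagonalizable is called a {\em weight} module.

In finite rank such modules were studied in \cite{DGO,BB,GS}. Bekkert, Benkart
and Futorny \cite{BBF} treated infinite rank under an additional assumption on
the weights, the existence of a maximal break. The general case was settled by
Futorny, Grantcharov and Mazorchuk, who classified the simple weight modules
\cite[Theorem~5]{FGM} and described the blocks \cite[Theorem~12]{FGM}. For an
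extension to Weyl and Clifford superalgebras, see \cite{GPS}. The proof in
\cite{FGM}, the shortest one known to us, has two parts. First, as in
\cite[Section~2]{GS}, freeness of the Weyl algebra over a maximal commutative
subalgebra is used to induce projective modules and to show that their tops are
simple. Then these tops are located as subquotients of twisted Laurent
polynomial modules. Blocks are obtained from the projective modules by Morita
theory.

In this note we prove the classification, Theorem~\ref{thmmain}, without
freeness, induced modules or subquotients. The idea is to replace the rule
$\partial\cdot x^m=mx^{m-1}$ by the symmetric rule
\begin{displaymath}
x\cdot v_{m-1}=\sqrt{m}\,v_m,\qquad \partial\cdot v_m=\sqrt{m}\,v_{m-1},
\end{displaymath}
and to use it for {\em all} scalars $m$. Now the link between $-1$ and $0$
vanishes in both directions, so the resulting module is visibly a direct sum of
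simple modules. Every weight occurs in it, and one cancellation in words shows
that a simple module is determined by any one of its weights. This is the
content of Section~\ref{s3}. In Section~\ref{s4} we let $\sqrt{0}$ be an
operator with square zero. The same formulae then give an explicit equivalence
between each block and the modules over a quiver with relations, see
Theorem~\ref{thmblocks}. No result from the literature is used in the proofs.

Both theorems are due to \cite{FGM}, and the individual tools are classical.
For nonnegative integers $m$ the rule above is Dirac's oscillator, used with
infinitely many variables in \cite{GW}; for related algebras see \cite{MT}.
Lemma~\ref{lemnull} is Amitsur's argument \cite{Am}, as in
\cite[Lemma~1]{FGM}. Lemma~\ref{lemword} is a weak form of the familiar
description of the degree zero part of a Weyl algebra, and the diagonal
submodule in Proposition~\ref{propunique} is borrowed from highest weight
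theory, see \cite[\S20.3]{Hu}. Identifying weight spaces that are not separated
by a break, as we do in Section~\ref{s4}, is the method of \cite{DGO} and
\cite[Section~3]{BBF}. Our contribution is to combine these tools around a
single formula.

\section{Generalities}\label{s2}

\subsection{The algebra}\label{s2.1}

We keep the setting of \cite{FGM}: the field $\Bbbk$ is algebraically closed,
$\mathrm{char}\,\Bbbk=0$, and $\I$ is an infinite set with $|\I|<|\Bbbk|$. The
{\em Weyl algebra} $A$ has generators $X_i,Y_i$, $i\in\I$, and the following
defining relations: generators with different indices commute, and
$Y_iX_i-X_iY_i=1$. This is the standard presentation of the algebra generated
by the operators $x_i$ and $\partial_i$ on polynomials. The elements
$t_i:=X_iY_i$ generate a commutative subalgebra $A_0$ and satisfy
\begin{equation}\label{eqrel}
Y_iX_i=t_i+1,\qquad t_iX_i=X_i(t_i+1),\qquad t_iY_i=Y_i(t_i-1).
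\end{equation}
We write $\be_i$ for the coordinate vectors in $\Bbbk^{\I}$ and
$\mathbb{Z}_f^{\I}$ for the subgroup which they generate.

\subsection{Weights}\label{s2.2}

A {\em weight module} is an $A$-module spanned by vectors each of which is
killed by some maximal ideal of $A_0$.

\begin{lemma}\label{lemnull}
If $\mathfrak{m}$ is a maximal ideal of $A_0$, then $A_0/\mathfrak{m}=\Bbbk$.
\end{lemma}

\begin{proof}
An element $z\notin\Bbbk$ of the field $A_0/\mathfrak{m}$ would be
transcendental, giving $|\Bbbk|$ linearly independent elements $(z-c)^{-1}$,
$c\in\Bbbk$. However, $\dim A_0\leq|\I|<|\Bbbk|$.
\end{proof}

Thus $M$ is a weight module precisely when
$M=\bigoplus_{\bp\in\Bbbk^{\I}}M_{\bp}$, where $M_{\bp}$ is the subspace on
which each $t_i$ acts as $p_i$. The {\em support} of $M$ is
$\{\bp:M_{\bp}\neq0\}$. Any submodule of $M$ is the sum of its intersections
with the $M_{\bp}$, since polynomials in the $t_i$ separate any finite set of
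weights. By \eqref{eqrel}, we have $X_iM_{\bm-\be_i}\subset M_{\bm}$ and
$Y_iM_{\bm}\subset M_{\bm-\be_i}$.

\subsection{Chambers}\label{s2.3}

Make $\Bbbk^{\I}$ into a graph by joining $\bm-\be_i$ and $\bm$, for all $\bm$
and $i$, by an edge of {\em direction} $i$ and {\em label} $m_i$. The connected
components which remain after deleting all edges with label $0$ will be called
{\em chambers}. Along an integral coordinate the picture is as follows:
\begin{displaymath}
\xymatrix{
\cdots\ar@{-}[r]^{-2}&-2\ar@{-}[r]^{-1}&-1\ar@{.}[r]^{0}&
0\ar@{-}[r]^{1}&1\ar@{-}[r]^{2}&\cdots}
\end{displaymath}
Along any other coordinate nothing is deleted. Put
$\J_{\bp}:=\{i\in\I:p_i\in\mathbb{Z}\}$. Changing one coordinate at a time, we
see that the chamber containing $\bp$ is
\begin{equation}\label{eqchamber}
\overline{\bp}=\{\bm\in\bp+\mathbb{Z}_f^{\I}\;:\;
m_i<0\Leftrightarrow p_i<0\ \text{ for all }i\in\J_{\bp}\}.
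\end{equation}
This is the set denoted $\overline{\bp}$ in \cite{FGM}. As there, $\bp\sim\bm$
means $\overline{\bp}=\overline{\bm}$, so that $\Bbbk^{\I}/\!\sim$ is the set of
chambers.

\section{Simple weight modules}\label{s3}

\subsection{The oscillator module}\label{s3.1}

For each $c\in\Bbbk$ choose, in any way, a square root $\sqrt{c}\in\Bbbk$. On
the vector space $\Omega$ with basis $\{v_{\bm}:\bm\in\Bbbk^{\I}\}$ set
\begin{equation}\label{eqosc}
X_i\,v_{\bm-\be_i}=\sqrt{m_i}\;v_{\bm},\qquad
Y_i\,v_{\bm}=\sqrt{m_i}\;v_{\bm-\be_i}.
\end{equation}
The operators with index $i$ involve only the $i$-th coordinate, so operators
with different indices commute. Further, $X_iY_iv_{\bm}=m_iv_{\bm}$ and
$Y_iX_iv_{\bm}=(m_i+1)v_{\bm}$. Hence $\Omega$ is a weight $A$-module with
$\Omega_{\bm}=\Bbbk v_{\bm}$. Let $L(\bp)$ be the span of all $v_{\bm}$ with
$\bm\in\overline{\bp}$.

\begin{proposition}\label{propsimple}
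Each $L(\bp)$ is a simple submodule of $\Omega$.
\end{proposition}

\begin{proof}
An edge leaving $\overline{\bp}$ has label $0$, so $L(\bp)$ is a submodule by
\eqref{eqosc}. A nonzero submodule of $L(\bp)$ contains some $v_{\bm}$. By
\eqref{eqosc}, it then contains the basis vectors at all neighbors of $\bm$ in
$\overline{\bp}$. As $\overline{\bp}$ is connected, it contains all of $L(\bp)$.
\end{proof}

\subsection{Balanced words}\label{s3.2}

Call a word in the generators of $A$ {\em balanced} if, for every $i$, it
contains $X_i$ and $Y_i$ equally often. Since $\mathrm{char}\,\Bbbk=0$, any other
word shifts weights by a nonzero vector.

\begin{lemma}\label{lemword}
A balanced word acts as a scalar on each weight space of a weight module.
\end{lemma}

\begin{proof}
We use induction on the length, the empty word being clear. Let $w$ be balanced
and let $i$ be an index occurring in $w$. Bring all letters with index $i$
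together, keeping their order. Both $X_i$ and $Y_i$ occur, so $w=w'zw''$, where
$z$ is $X_iY_i=t_i$ or $Y_iX_i=t_i+1$. Now $w''$ maps the given weight space into
a weight space, and there $z$ is a scalar. Hence $w$ acts as a multiple of the
shorter balanced word $w'w''$.
\end{proof}

\subsection{Classification}\label{s3.3}

\begin{proposition}\label{propunique}
If $M$ is a simple weight module and $M_{\bp}\neq0$, then $M\cong L(\bp)$.
\end{proposition}

\begin{proof}
Take $0\neq u\in M_{\bp}$ and let $N\subset M\oplus L(\bp)$ be the submodule
generated by $(u,v_{\bp})$. The space $N_{\bp}$ is spanned by the vectors
$w\cdot(u,v_{\bp})$ with $w$ balanced, so $N_{\bp}=\Bbbk(u,v_{\bp})$ by
Lemma~\ref{lemword} applied to $M\oplus L(\bp)$. Thus $N$ contains neither
$(u,0)$ nor $(0,v_{\bp})$. Both summands being simple, $N$ meets each of them in
zero and projects onto each of them. Therefore $M\cong N\cong L(\bp)$.
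\end{proof}

\begin{theorem}[Classification of simple weight modules]\label{thmmain}
The assignment $\overline{\bp}\mapsto L(\bp)$ is a one-to-one correspondence
from $\Bbbk^{\I}/\!\sim$ onto the set of isomorphism classes of simple weight
$A$-modules. The module $L(\bp)$ has support $\overline{\bp}$, and its nonzero
weight spaces have dimension one.
\end{theorem}

\begin{proof}
The last claim holds by construction and implies that different chambers give
nonisomorphic modules. These modules are simple by
Proposition~\ref{propsimple}, and there are no others by
Proposition~\ref{propunique}.
\end{proof}

\begin{remark}\label{remsame}
{\rm
In \cite{FGM} the symbol $L(\bp)$ denotes the simple top of
$A/\sum_iA(t_i-p_i)$. Any simple quotient of this module is generated by a
nonzero vector of weight $\bp$, and so is isomorphic to our $L(\bp)$ by
Proposition~\ref{propunique}. Hence Theorem~\ref{thmmain} is exactly
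\cite[Theorem~5]{FGM}, together with the description of supports given there.
}
\end{remark}

\begin{example}\label{exfock}
{\rm
The module $L(\mathbf{0})$ is the polynomial ring in the variables $x_i$, with
$v_{\bm}=\prod_i x_i^{m_i}/(\sqrt{1}\sqrt{2}\cdots\sqrt{m_i})$.
}
\end{example}

\section{Quiver of the category of weight modules}\label{s4}

\subsection{The quiver and its relations}\label{s4.1}

Given a set $E$, consider the quiver with one vertex for each finite subset
$U\subset E$ and one arrow $\varepsilon_i:U\to U\triangle\{i\}$ for each $U$ and
each $i\in E$. As in \cite{FGM}, let $C_E$ be its $\Bbbk$-linear path category
modulo the relations
\begin{equation}\label{eqquiver}
\varepsilon_i^2=0,\qquad\varepsilon_i\varepsilon_j=\varepsilon_j\varepsilon_i.
\end{equation}
A $C_E$-module is thus a space $V=\bigoplus_UV_U$ with operators $\varepsilon_i$
which map $V_U$ to $V_{U\triangle\{i\}}$ and satisfy \eqref{eqquiver}. For
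$E=\varnothing$ it is just a vector space.

By Subsection~\ref{s2.2}, every weight module is a direct sum of submodules
supported on single cosets of $\mathbb{Z}_f^{\I}$. Fix a coset
$\xi=\bp+\mathbb{Z}_f^{\I}$, let $\mathfrak{W}_{\bp}$ be the category of weight
modules with support in $\xi$, and put $E:=\J_{\bp}$. For $\bm\in\xi$ set
\begin{displaymath}
U(\bm):=\{i\in E:\text{ exactly one of }m_i,\ p_i\text{ is negative}\}.
\end{displaymath}
By \eqref{eqchamber}, this identifies the chambers in $\xi$ with the finite
subsets of $E$. An edge of direction $i$ and label $0$ leads from a chamber $U$
to the chamber $U\triangle\{i\}$. We call $\bm$ an {\em $i$-boundary} weight if it
is an endpoint of such an edge, that is, if $m_i\in\{-1,0\}$. For $i,j\in E$,
each chamber in $\xi$ contains a weight which is both $i$-boundary and
$j$-boundary, again by \eqref{eqchamber}.

\subsection{Square roots of zero}\label{s4.2}

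Let $V$ be a $C_E$-module. For $i\in\I$ and $c\in p_i+\mathbb{Z}$ define an
operator on $V$ by
\begin{displaymath}
r_i(c):=\begin{cases}\sqrt{c}\cdot\mathrm{id}_V,&c\neq0;\\
\varepsilon_i,&c=0\end{cases}
\end{displaymath}
(in the second case $i\in E$). Relations \eqref{eqquiver} say precisely that
these operators commute and that $r_i(c)^2=c$. On
$\Omega(V):=\bigoplus_{\bm\in\xi}V_{U(\bm)}\otimes v_{\bm}$ set
\begin{equation}\label{eqoscV}
\begin{aligned}
X_i(u\otimes v_{\bm-\be_i})&=r_i(m_i)u\otimes v_{\bm},\\
Y_i(u\otimes v_{\bm})&=r_i(m_i)u\otimes v_{\bm-\be_i}.
\end{aligned}
\end{equation}
The computation following \eqref{eqosc} uses only the two properties just
mentioned. So $\Omega(V)$ is an $A$-module, with weight spaces
$V_{U(\bm)}\otimes v_{\bm}$, and it depends functorially on $V$.

\subsection{The blocks}\label{s4.3}

\begin{theorem}\label{thmblocks}
The functor $V\mapsto\Omega(V)$ is an equivalence from the category of
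$C_{\J_{\bp}}$-modules to $\mathfrak{W}_{\bp}$.
\end{theorem}

\begin{proof}
A homomorphism $\Omega(V)\to\Omega(V')$ is a family of linear maps
$f_{\bm}:V_{U(\bm)}\to V'_{U(\bm)}$ commuting with $X_i$ and $Y_i$ along every
edge. For edges with nonzero label the condition is $f_{\bm}=f_{\bm-\be_i}$,
which means that $f_{\bm}$ depends only on $U(\bm)$. For edges with label $0$ it
then says that these maps commute with all the arrows $\varepsilon_i$. Hence the
functor is fully faithful. It remains to write a given
$M\in\mathfrak{W}_{\bp}$ in the form $\Omega(V)$.

First we construct the spaces $V_U$. A walk $\gamma$ inside a chamber gives a
word, read from right to left, with a letter $X_i$ for a step $\be_i$ and a
letter $Y_i$ for a step $-\be_i$. Let $T_{\gamma}$ be this word divided by the
product of $\sqrt{c}$ over all steps, where $c\neq0$ is the label of the step. If
$\gamma$ starts and ends at $\bm$, then $T_{\gamma}$ is a scalar on
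$(M\oplus\Omega)_{\bm}$ by Lemma~\ref{lemword}. This scalar is $1$, because
$T_{\gamma}v_{\bm}=v_{\bm}$ by \eqref{eqosc}. Consequently, for any walk $\gamma$
from $\bm$ to $\bm'$ inside a chamber, the map
$T_{\gamma}:M_{\bm}\to M_{\bm'}$ is invertible and depends only on $\bm$ and
$\bm'$. We use these maps to identify all weight spaces of $M$ in the chamber $U$
with one space $V_U$. Every $T_{\gamma}$ becomes the identity. For walks of
length one this says that \eqref{eqoscV} holds along all edges with nonzero
label.

Next we construct the arrows. Given $U$ and $i\in E$, choose an $i$-boundary
weight $\bm$ in the chamber $U$. Put $Z_i:=X_i$ if $m_i=-1$ and $Z_i:=Y_i$ if
$m_i=0$, and let $\varepsilon_i:V_U\to V_{U\triangle\{i\}}$ be the action of
$Z_i$ on $M_{\bm}$. Any other choice $\bm'$ has $m'_i=m_i$ and is joined to $\bm$
by a walk $\gamma$ in the chamber with no step of direction $i$. Since $Z_i$
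commutes with the letters of $\gamma$, we have $Z_iT_{\gamma}=T_{\gamma'}Z_i$,
where $\gamma'$ is the parallel walk in the chamber $U\triangle\{i\}$, which has
the same labels. So $\varepsilon_i$ does not depend on $\bm$, and \eqref{eqoscV}
holds along the edges with label $0$ as well.

Finally, $\varepsilon_i^2=0$, since $Y_iX_i=t_i+1$ kills $M_{\bm}$ if $m_i=-1$,
and $X_iY_i=t_i$ kills $M_{\bm}$ if $m_i=0$. For $i\neq j$, take $\bm$ which is
both $i$-boundary and $j$-boundary. On $M_{\bm}$ we get
$\varepsilon_i\varepsilon_j=Z_iZ_j=Z_jZ_i=\varepsilon_j\varepsilon_i$. Thus $V$
is a $C_E$-module and $M\cong\Omega(V)$.
\end{proof}

\begin{remark}\label{rembreak}
{\rm
A maximal break in the sense of \cite{BBF} is a weight $\bm\in\xi$ with $m_i=-1$
for all $i\in\J_{\bp}$. There is none, for instance, if all $p_i$ equal $1$. The
proof above does not need one, as each relation in \eqref{eqquiver} involves at
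most two coordinates.
}
\end{remark}

\begin{thebibliography}{DGO}

\bibitem[Am]{Am} S.~A.~Amitsur, Algebras over infinite fields.
Proc. Amer. Math. Soc. {\bf 7} (1956), 35--48.

\bibitem[BB]{BB} V.~Bavula, V.~Bekkert, Indecomposable representations of
generalized Weyl algebras. Comm. Algebra {\bf 28} (2000), 5067--5100.

\bibitem[BBF]{BBF} V.~Bekkert, G.~Benkart, V.~Futorny, Weight modules for Weyl
algebras. In: Kac--Moody Lie algebras and related topics, Contemp. Math.
{\bf 343} (2004), 17--42. Numbering as in arXiv:math/0202222.

\bibitem[DGO]{DGO} Yu.~Drozd, B.~Guzner, S.~Ovsienko, Weight modules over
generalized Weyl algebras. J. Algebra {\bf 184} (1996), 491--504.

\bibitem[FGM]{FGM} V.~Futorny, D.~Grantcharov, V.~Mazorchuk, Weight modules over
infinite dimensional Weyl algebras. Proc. Amer. Math. Soc. {\bf 142} (2014),
3049--3057. Numbering as in arXiv:1207.5780.

\bibitem[GW]{GW} L.~G{\aa}rding, A.~Wightman, Representations of the commutation
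relations. Proc. Nat. Acad. Sci. U.S.A. {\bf 40} (1954), 622--626.

\bibitem[GPS]{GPS} D.~Grantcharov, I.~Penkov, V.~Serganova, Bounded weight
modules for basic classical Lie superalgebras at infinity. arXiv:2205.07138.

\bibitem[GS]{GS} D.~Grantcharov, V.~Serganova, Category of
$\mathfrak{sp}(2n)$-modules with bounded weight multiplicities. Mosc. Math. J.
{\bf 6} (2006), 119--134; arXiv:math/0510058.

\bibitem[Hu]{Hu} J.~E.~Humphreys, Introduction to Lie algebras and representation
theory. Graduate Texts in Mathematics {\bf 9}, Springer, 1972.

\bibitem[MT]{MT} V.~Mazorchuk, L.~Turowska, $*$-Representations of twisted
generalized Weyl constructions. Algebr. Represent. Theory {\bf 5} (2002),
163--186.

\end{thebibliography}

\end{document}
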